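# Implications of the seesaw spectrum for gauge unification in Left-Right models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In left-right symmetric models without a scalar bidoublet, the charged fermions obtain their masses from heavy vector-like messengers. We show that these messengers can unify the gauge couplings by themselves, with $g_L=g_R$ and a 10 TeV $W_R$. The usual three families of isosinglet messengers cannot do so: for any flavour structure, couplings up to unity and any colourless extension, their one-loop unification scale is below $10^{15}$ GeV. Of the 64 minimal sets of singlet and bidoublet messengers, exactly four unify at one loop between $10^{16}$ GeV and the Planck mass. For two of them we give two-loop solutions, at $9\times10^{16}$ GeV and $7.5\times10^{17}$ GeV, together with an $SO(10)$ embedding. All charged fermion masses and the CKM matrix are reproduced, and no field is added for the sake of unification.

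## I. Introduction

The left-right symmetric model (LRSM) with only two Higgs doublets generates fermion masses through a universal seesaw [1] and offers a parity solution to the strong CP problem [2]. Deppisch, Hati, Patra, Pritimita and Sarkar [3] used its vector-like fermions to interpret the 750 GeV diphoton excess. After adding a real bi-triplet scalar, they also found $SO(10)$ unification at $10^{17.75}$ GeV with parity restored at 10 TeV. The excess was not confirmed [4], but the unification of such a low parity scale is of independent interest.

The result of Ref. [3] has an important limitation. Its coefficients $b_{3C}=-17/3$ and $b_{BL}=59/6$ count one family of vector-like fermions, which gives mass to only one Standard Model (SM) family. With three families they become $-3$ and $41/2$, and unification is lost.

Later unified theories of the seesaw contain all three families but break parity at a high scale. The $SO(10)$ theory of Hall and Harigaya, with three copies of $\mathbf{16}+\mathbf{10}+\mathbf{45}$ fermions, unifies for $v_R=10^{10}$–$10^{13}$ GeV [5, 6]. The $SU(5)\times SU(5)$ model of Ref. [7] has a high intermediate scale and a scalar multiplet added for unification. The Pati-Salam model of Ref. [8] restores parity at $5\times10^{13}$ GeV. Unified models with a TeV scale $W_R$ are known, but they rely on additional scalars [9], dark matter multiplets [10] or supersymmetry [11].

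In this paper we obtain three massive families, a 10 TeV parity scale and unification from the seesaw fields alone. To our knowledge this has not been done before. The bidoublet messengers that we use are those of Ref. [5], and light fragments of unified multiplets are a familiar tool, used for example in Refs. [10, 11]. What is new is a flavour-independent bound on the unification scale, the classification of the minimal messenger sets, and the two-loop solutions.

Section II describes the model and its mass matrices. Section III bounds the unification scale of the isosinglet seesaw. Section IV classifies the minimal sets, and Section V treats the two-loop running and the $SO(10)$ embedding. Section VI discusses some implications, and Section VII concludes.

## II. Left-Right Symmetric Model Framework

We write representations as $[SU(2)_L,SU(2)_R,B-L,SU(3)_C]$. The model contains three families of doublets $q_{L,R}$ and $\ell_{L,R}$, and the scalars $H_L\equiv[2,1,1,1]$ and $H_R\equiv[1,2,1,1]$ with vacuum expectation values (VEVs) $v_L\ll v_R$. Parity is broken softly in the scalar masses [2], so $g_L=g_R$ above $v_R$.

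Fermion masses arise from operators $\bar f_Lf_RH_LH_R$. A fermion that generates such an operator at tree level is a singlet if $f_L$ couples to $H_L$, and a bidoublet if $f_L$ couples to $H_R$. Table I therefore lists all possible messengers. The field $\Delta$ is Majorana and the others are Dirac.

| Sector | Singlet | Bidoublet |
|---|---|---|
| up quarks | $U\,[1,1,4/3,3]$ | $Q\,[2,2,-2/3,3]$ |
| down quarks | $D\,[1,1,-2/3,3]$ | $Q'\,[2,2,4/3,3]$ |
| charged leptons | $E\,[1,1,-2,1]$ | $\Delta\,[2,2,0,1]$ |

*Table I. Seesaw messengers.*

The Yukawa Lagrangian is

$$
\begin{aligned}
-\mathcal L={}&\bar q_L\big(\lambda_U\tilde H_LU_R+\lambda_DH_LD_R+\lambda_QH_RQ_R+\lambda_{Q'}\tilde H_RQ'_R\big)\\
&+\bar\ell_L\big(\lambda_EH_LE_R+\lambda_\Delta\tilde H_R\Delta_R\big)+(L\leftrightarrow R)+\text{h.c.},
\end{aligned}\tag{1}
$$

and the messengers have hermitian mass matrices. Each messenger raises the rank of a light mass matrix by at most one, so each sector needs three. A *minimal set* has exactly three per sector. It is labelled by the numbers $n_U$, $n_E$ and $n'$ of $U$, $E$ and $Q'$ fields, so there are $4^3=64$ minimal sets.

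For each sector, collect the couplings and masses into $3\times3$ matrices, for example $X_u=(\lambda_U,\lambda_Q)$ and $M_u=\mathrm{diag}(M_U,M_Q)$. The VEV $v_R$ mixes the left-handed doublets with the bidoublets $B$ and the right-handed fermions with the singlets $S$. The states that stay massless have components $(N_L,-v_RM_B^{-1}\lambda_B^\dagger N_L)$ and $(N_R,-v_RM_S^{-1}\lambda_S^\dagger N_R)$, where

$$
N_L=\big(1+v_R^2\lambda_BM_B^{-2}\lambda_B^\dagger\big)^{-1/2},\qquad N_R=\big(1+v_R^2\lambda_SM_S^{-2}\lambda_S^\dagger\big)^{-1/2}.\tag{2}
$$

For quarks, $B$ includes both $Q$ and $Q'$. Inserting these states into Eq. (1) gives the SM Yukawa matrices to all orders in $v_R/M$,

$$
y_f=-v_R\,N_L\,X_fM_f^{-1}X_f^\dagger\,N_R.\tag{3}
$$

The heavy states have squared masses $\hat M^2=M^2+v_R^2\lambda^\dagger\lambda$, so that $\det\hat M=|\det M|/\det N$.

We fix $\mu_0=10$ TeV. For $F=U,D,E,\Delta$ we define $h_F=\sum\ln(\hat M_F/\mu_0)$, summed over the heavy states of that type. Each $Q$ or $Q'$ contains two $SU(2)_L$ doublets. The one with hypercharge $-5/6$ or $7/6$ does not mix, and we define $h_Q$ and $h'$ in the same way from its mass. For the heavy $Y=1/6$ doublets the corresponding sum is $h_Q+h'+\sigma$, where $\sigma=-\ln\det N_L\ge0$ in the quark sector.

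The determinant of Eq. (3) then gives

$$
h_U+h_Q+\sigma=3\ln\frac{v_R}{\mu_0}-\ln|\det y_u|+2\ln|\det X_u|.\tag{4}
$$

The same relation holds for $h_D+h'+\sigma$ in the down sector and for $h_E+h_\Delta$ in the lepton sector. This is the usual seesaw product rule, and it is valid for any flavour structure.

For $M_{W_R}=\mu_0$ we have $v_R=22.5$ TeV. The Yukawa couplings at this scale are [12]

$$
\begin{aligned}
y_{u,c,t}&\simeq5.7\times10^{-6},\ 2.8\times10^{-3},\ 0.79,\\
y_{d,s,b}&\simeq1.25\times10^{-5},\ 2.5\times10^{-4},\ 1.25\times10^{-2},\\
y_{e,\mu,\tau}&\simeq2.9\times10^{-6},\ 6.1\times10^{-4},\ 1.03\times10^{-2}.
\end{aligned}
$$

Let $x$ be the largest singular value of the matrices $X_f$. For $x\le1$,

$$
h_U+h_Q+\sigma\le20.6,\qquad h_D+h'+\sigma\le26.4,\qquad h_E+h_\Delta\le27.2.\tag{5}
$$

For general $x$, each bound increases by $6\ln x$.

Individual masses are bounded as well. Dropping one eigenvalue $M$ from $M_f^{-1}$ in Eq. (3) leaves a matrix of rank at most two. It changes $y_f$ by at most $x^2v_R/|M|$ in norm, so the smallest Yukawa coupling cannot exceed this value. In particular, $h'\le12.1$ if $n'=1$ and $x\le1$.

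Conversely, for $n'=0$ the allowed spectra are easily realized. Take all $M_f$, as well as $X_u$ and $X_e$, to be diagonal, so that each messenger is assigned to one fermion. Equation (3) becomes

$$
y_i=x_i^2v_R/\hat M_i,\qquad \hat M_i^2=M_i^2+x_i^2v_R^2.\tag{6}
$$

Any mass with $y_iv_R<\hat M_i\le v_R/y_i$ is thus obtained with $x_i\le1$. In the down sector, define a unitary $W$ and values $\tilde y_i$ by

$$
N_L^{-1}V_{\rm CKM}\,\mathrm{diag}(y_d^2,y_s^2,y_b^2)\,V_{\rm CKM}^\dagger N_L^{-1}=W\,\mathrm{diag}(\tilde y_i^2)\,W^\dagger .
$$

Choosing $X_d=W\,\mathrm{diag}(x_i)$ with $x_i^2=\tilde y_i\hat M_i/v_R$ reproduces the down-type masses and the CKM matrix exactly.

In all our examples the top quark is assigned to a $Q$ with $M_Q=\mu_0$. Equation (6) then gives $x_t=0.88$, $\hat M=22.3$ TeV and $\sigma=0.80$. A $Q$ assigned to a lighter quark adds a negligible amount to $\sigma$.

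## III. Unification scale from the seesaw spectrum

We use $a_i=2\pi/\alpha_i$ with $SO(10)$ normalization. Two-loop SM running from $g_{1,2,3}(m_t)=0.4626,\ 0.64779,\ 1.1666$ [5] gives

$$
(a_1,a_2,a_3)(\mu_0)=(352.06,\ 200.62,\ 87.12).
$$

At $M_{W_R}$ the matching condition is $a_1=\frac25a_{BL}+\frac35a_2-\frac1{10}$ [5]. Hence $a_{BL}-a_3=492.4$ and $a_2-a_3=113.5$ at $\mu_0$.

At one loop, a multiplet of mass $M$ reduces these two differences at $M_{\rm GUT}$ by $c\ln(M_{\rm GUT}/M)$ and $w\ln(M_{\rm GUT}/M)$. In terms of its contributions to the SM beta coefficients,

$$
c=\tfrac52b_1-\tfrac32b_2-b_3,\qquad w=b_2-b_3 .
$$

| | SM | $W_R$ | $U$ | $D$ | $E$ | $\Delta$ | $Y=\frac16$ | $Y=-\frac56$ | $Y=\frac76$ |
|---|---|---|---|---|---|---|---|---|---|
| $c$ | $22$ | $-21/2$ | $2$ | $0$ | $2$ | $0$ | $-4$ | $4$ | $12$ |
| $w$ | $23/6$ | $0$ | $-2/3$ | $-2/3$ | $0$ | $2/3$ | $2/3$ | $2/3$ | $2/3$ |

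*Table II. One-loop coefficients. The last three columns are the vector-like quark doublets.*

Set $L=\ln(M_{\rm GUT}/\mu_0)$ and $N=n_U+n_E$. For $M_{W_R}=\mu_0$, summing over Table II gives the unification conditions

$$
492.4-\delta_c=(11.5+2N+8n')L-2(h_U+h_E)-8h'+4\sigma,\tag{7}
$$

$$
113.5-\delta_w=kL+\tfrac23R,\tag{8}
$$

where

$$
k=\tfrac{47}6-2n_U-\tfrac23n_E+2n',\qquad R=h_U+h_D-h_\Delta-2h_Q-2h'-\sigma .
$$

The terms $\delta_{c,w}$ collect higher orders and GUT threshold corrections. By one-loop unification we mean $\delta_c=\delta_w=0$. As a check, one family of singlets at $\mu_0$ has $N=2$ and gives $M_{\rm GUT}=6\times10^{17}$ GeV, in agreement with Ref. [3].

Now consider three families of singlets, so that $N=6$ and $n'=\sigma=0$. We allow any additional colourless scalars or fermions, provided that their masses respect the left-right symmetry and that they do not contribute to the charged fermion masses. Such fields have $c=\Delta b_{BL}\ge0$, and the bi-triplet has $c=0$. They can therefore only add to the right-hand side of Eq. (7). The same is true if some messengers decouple above $M_{\rm GUT}$.

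Equation (5) now gives $23.5L\le588.0+24\ln x-\delta_c$, that is,

$$
M_{\rm GUT}\le7.4\times10^{14}\ \text{GeV}\times x^{1.02}\,e^{-\delta_c/23.5}.\tag{9}
$$

Proton decay requires about $6\times10^{15}$ GeV (Section VI), which for $x=1$ would need $\delta_c\simeq-50$. The model of Ref. [3] therefore cannot be extended to three families by a mass hierarchy, by flavour mixing or by replacing the bi-triplet with other colourless fields.

## IV. Gauge Coupling Unification

We next allow bidoublet messengers and admit no other charged fields. We take $M_{W_R}=\mu_0$ and $x\le1$, and require all messenger masses to lie between $\mu_0$ and $M_{\rm GUT}$.

*Under these conditions, a minimal set allows one-loop unification between $10^{16}$ GeV and the Planck mass if and only if*

$$
n'=0,\qquad (n_U,n_E)\in\{(1,2),\ (1,3),\ (2,0),\ (2,1)\}.\tag{10}
$$

To prove necessity, note that $27.6\le L\le34.8$ and that every $h$ is non-negative. Equation (5) gives $2(h_U+h_E)\le95.6$. Since $h_F=0$ when $F$ is absent, it also gives $2(h_U+h_E)\le54.4N$.

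Suppose first that $n'\ge1$. Equation (7) requires

$$
2(h_U+h_E)+8h'\ge55.2N+220.8n'-175.0 .
$$

For $n'\ge2$ this implies $8h'\ge266.6$, which contradicts Eq. (5). For $n'=1$ we have $8h'\le96.8$, so that $2(h_U+h_E)\ge55.2N-51.0$. This excludes $N\ge3$ and $(n_U,n_E)=(2,0)$. The remaining cases have $k\ge43/6$ and $R\ge-92.6$. The right-hand side of Eq. (8) is then at least 136, so they are excluded too.

Now let $n'=0$. Equation (2) gives $\sigma\le\frac32\ln(1+v_R^2/\mu_0^2)<2.71$. Equations (5) and (7) then imply

$$
\frac{481.5}{11.5+2N}\le L\le\frac{588.0}{11.5+2N},\qquad -45.6\le\tfrac23R\le31.4 .
$$

The three sets with $N\le1$ have $L>35.6$ and are excluded. Nine more fail Eq. (8), whose right-hand side must equal 113.5:

| $(n_U,n_E)$ | Bounds used | $kL+\frac23R$ |
|---|---|---|
| $(3,\text{any})$, $(2,3)$ | $k\le11/6$, $L\le34.8$ | $<96$ |
| $(2,2)$ | $k=5/2$, $L\le30.2$ | $<107$ |
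| $(0,2)$, $(1,1)$ | $k\ge31/6$, $L\ge31.0$ | $>114$ |
| $(0,3)$ | $k=35/6$, $L\ge27.6$, $h_\Delta=0$ | $>133$ |

Only the four sets in Eq. (10) remain. For sufficiency, Table III gives a solution of Eqs. (7) and (8) for each of them. All of these spectra lie within the ranges allowed by Eq. (6), so they reproduce the observed masses and quark mixing.

| $(n_U,n_E)$ | Non-zero $h$ | $L$ | $M_{\rm GUT}$ [GeV] |
|---|---|---|---|
| $(1,2)$ | $h_Q=8.8$ ($u$ quark messenger) | 27.95 | $1.4\times10^{16}$ |
| $(1,3)$ | $h_U=9.7$ ($u$ quark messenger), $h_E=19.3$ | 28.06 | $1.5\times10^{16}$ |
| $(2,0)$ | $h_\Delta=10.4$ | 31.56 | $5.1\times10^{17}$ |
| $(2,1)$ | $h_U=12.0$, $h_D=19.8$ | 29.33 | $5.4\times10^{16}$ |

*Table III. One-loop solutions, with $\sigma=0.80$.*

The classification is a one-loop statement. The sets $(1,1)$ and $(2,2)$ fail by small margins, and threshold corrections could admit them.

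## V. Two-loop running and $SO(10)$ embedding

We concentrate on the sets with the smallest $SO(10)$ representations,

$$
\text{A}:\ 2U+Q+3D+3\Delta,\qquad \text{B}:\ 2U+Q+3D+E+2\Delta .
$$

With $t=\ln\mu$ and $i,j\in(BL,2,3)$, the gauge couplings obey

$$
\frac{da_i}{dt}=-b_i-\frac12\sum_j\frac{b_{ij}}{a_j}.\tag{11}
$$

Table IV lists the coefficients that follow from the standard formulae [13]. The column $j=2$ includes both $SU(2)$ factors.

| Fields | $b_i$ | $b_{BL,j}$ | $b_{2j}$ | $b_{3j}$ |
|---|---|---|---|---|
| gauge, $q$, $\ell$, $H_{L,R}$ | $(\frac92,-\frac{19}6,-7)$ | $(\frac{23}4,\frac{27}2,4)$ | $(\frac94,\frac{35}6,12)$ | $(\frac12,9,-26)$ |
| $U$ | $(\frac83,0,\frac23)$ | $(\frac{16}3,0,\frac{32}3)$ | 0 | $(\frac43,0,\frac{38}3)$ |
| $D$ | $(\frac23,0,\frac23)$ | $(\frac13,0,\frac83)$ | 0 | $(\frac13,0,\frac{38}3)$ |
| $E$ | $(2,0,0)$ | $(9,0,0)$ | 0 | 0 |
| $Q$ | $(\frac83,4,\frac83)$ | $(\frac43,12,\frac{32}3)$ | $(2,58,16)$ | $(\frac43,12,\frac{152}3)$ |
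| $\Delta$ | $(0,\frac23,0)$ | 0 | $(0,\frac{29}3,0)$ | 0 |

*Table IV. One- and two-loop coefficients.*

The heavy $Y=1/6$ doublet contributes a threshold correction $(\frac2{15},2,\frac43)\sigma$ to $(a_1,a_2,a_3)$ at $\mu_0$. The running therefore starts from

$$
(a_{BL},a_2,a_3)=(577.3,\ 202.2,\ 88.2).
$$

Over an interval $\Delta t$ between two thresholds, Eq. (11) integrates to

$$
a_i'=a_i-b_i\Delta t-\frac12\sum_jb_{ij}I_j,\qquad I_j=\int\frac{dt}{a_j}\simeq\Delta t\,\frac{\ln(a_j/a_j')}{a_j-a_j'}.\tag{12}
$$

The last step treats $a_j$ as linear in $t$. This changes $a_i'$ by less than 0.1, because the slopes are nearly constant. Table V gives the solutions, and each row can be checked by substitution into Eq. (12).

| Set | Start [GeV] | Messengers entering | $\Delta t$ | $100\,I_j$ | $a_i'$ |
|---|---|---|---|---|---|
| A | $10^4$ | $Q,2U,3D,\Delta_\tau$ | 4.35 | (0.80, 2.20, 4.88) | (512.8, 194.2, 90.1) |
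| A | $7.7\times10^5$ | $\Delta_e,\Delta_\mu$ | 27.60 | (10.82, 19.21, 28.65) | **(102.9, 102.8, 102.8)** |
| B | $10^4$ | $Q,D_b,E,2\Delta$ | 4.605 | (0.83, 2.35, 4.80) | (531.3, 190.6, 103.9) |
| B | $10^6$ | $U_c,D_s$ | 5.64 | (1.15, 3.08, 5.15) | (455.7, 176.3, 115.1) |
| B | $2.8\times10^8$ | $U_u,D_d$ | 19.60 | (7.64, 13.09, 16.27) | **(126.0, 126.0, 126.0)** |

*Table V. Two-loop running. Subscripts name the fermion to which a messenger is assigned.*

The couplings meet, with $M_{W_R}=10$ TeV, at

$$
\begin{aligned}
\text{A}:&\quad M_{\rm GUT}=7.5\times10^{17}\ \text{GeV},&\alpha_{\rm GUT}^{-1}&=16.4,\\
\text{B}:&\quad M_{\rm GUT}=9.2\times10^{16}\ \text{GeV},&\alpha_{\rm GUT}^{-1}&=20.1.
\end{aligned}\tag{13}
$$

The seesaw couplings remain perturbative. For set B, Eq. (6) gives $x_t^2=0.78$ and $x^2_{u,c,d,s,b}\simeq0.07,\ 0.13,\ 0.16,\ 0.01,\ 0.01$. For set A, the light quark couplings are no larger.

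Define $T=6x_t^2+3\sum_qx_q^2$, where $q\ne t$, and neglect CKM mixing and the small lepton couplings. Along both trajectories $8g_3^2+\frac{27}4g_2^2\ge8.0$ and $8g_3^2+\frac94g_2^2\ge6.0$. The one-loop equations then give

$$
8\pi^2\frac{d\ln x_t^2}{dt}\le\tfrac32x_t^2+\tfrac12x_b^2+T-8.0,\qquad
8\pi^2\frac{d\ln x_q^2}{dt}\le\tfrac32x_q^2+\delta_{qb}\,x_t^2+T-6.0 .
$$

As long as $x_t^2\le0.79$, $x_q^2\le0.2$ and $\sum_q x_q^2\le0.5$, we have $T<6.3$. Then $x_t$ decreases, $x_b^2$ grows by less than a factor 1.8, and the other $x_q^2$ in set B grow by less than a factor 1.22. The three bounds therefore hold up to $M_{\rm GUT}$.

The Yukawa terms omitted from Eq. (11) are $x_i^2/16\pi^2$ times $(5,9,8)$ for $Q$, $(\frac{17}2,\frac32,4)$ for $U$ and $(\frac52,\frac32,4)$ for $D$. With the bounds above, they shift $\delta_c$ and $\delta_w$ by less than one unit.

Such shifts, and GUT threshold corrections, can be absorbed into the messenger masses. For set B, eliminating $L$ from Eqs. (7) and (8) gives

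$$
1.029\,h_U+0.362\,h_E+0.667\,(h_D-h_\Delta)=25.5-\delta_w+0.181\,\delta_c .\tag{14}
$$

The solution in Table V corresponds to $\delta_c=-3.4$ and $\delta_w=-0.3$. For $h_\Delta=0$, Eq. (6) allows $h_U\le19.5$, $h_E\le13.5$ and $h_D\le25.6$, so the left-hand side takes every value from 0 to 42. A solution with $x\le1$ thus exists for all $|\delta_c|,|\delta_w|\le10$.

We finally embed the messengers in $SO(10)$. The fields $D$ and $\Delta$ form a $\mathbf{10}$, the fields $U$ and $Q$ lie in a $\mathbf{45}$, and $E$ lies in a $\mathbf{120}$. Set A needs three copies of $\mathbf{16}+\mathbf{10}+\mathbf{45}$, which is the fermion content of Refs. [5, 6]. Set B needs one additional $\mathbf{120}$. The doublets $H_{L,R}$ lie in a $\mathbf{16}_H$.

We break $SO(10)$ with the left-right symmetric VEVs of a $\mathbf{210}_H$ and a $\mathbf{54}_H$. The components of each fermion multiplet then have renormalizable masses $m+m'o+m''s$, where the Clebsch factors $o$ and $s$ are found as follows.

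- The $\mathbf{54}_H$ contributes $s=2$ for each $SO(6)$ index and $s=-3$ for each $SO(4)$ index. This separates $D$ from $\Delta$. In the $\mathbf{45}$ one finds $s=4,-1,-6$, and only $Q$ has $s=-1$.
- The $\mathbf{210}_H$ VEV is $e^{1234}+e^{1256}+e^{3456}$, which acts as a sum of Hodge stars in three four-planes. In the $\mathbf{45}$ it gives $o=1$ for $U$, $-1$ for the octet, $2$ for the singlet and $0$ otherwise. In the $\mathbf{120}$ it gives $o=3$ for $E$ and $o\in\{2,\pm1,0\}$ otherwise.

One tuning of $m$ per split multiplet therefore leaves exactly the required messenger light.

As in Ref. [5], a CP-odd $\mathbf{45}_H$ turns the left-right symmetry into parity. Also as there, insertions of the GUT-breaking VEVs allow the couplings in Eq. (1) to be treated as independent. With these fields the $SO(10)$ beta coefficient is $6$ for set A and $74/3$ for set B. In both cases the one-loop Landau pole lies above $10^{19}$ GeV. We have not minimized the GUT-scale potential.

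## VI. Implications for proton decay, strong CP and colliders

In the absence of flavour suppression, gauge boson exchange gives the standard estimate

$$
\tau(p\to e^+\pi^0)\approx2\times10^{35}\ \text{yr}\left(\frac{M_{\rm GUT}}{10^{16}\ \text{GeV}}\right)^4\left(\frac{\alpha_{\rm GUT}^{-1}}{40}\right)^2\left(\frac3{A_R}\right)^2 .
$$

Here $A_R$ is the renormalization factor, and we take the hadronic matrix element to be $0.13\ \text{GeV}^2$ [14]. The experimental limit is $2.4\times10^{34}$ yr [15]. The isosinglet models of Eq. (9) have $\alpha_{\rm GUT}^{-1}<42$ and, for $x\le1$, a lifetime of at most about $10^{31}$ yr. Both solutions in Eq. (13) exceed $10^{37}$ yr for any $A_R\le15$.

The determinant of each full quark mass matrix is the product of the real determinants of the messenger masses and of the hermitian matrix $-v_Lv_RX_fM_f^{-1}X_f^\dagger$. It is therefore real, and the tree-level parity solution to the strong CP problem [2, 5] is preserved. We have not computed the loop corrections to $\bar\theta$ for these spectra.

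All four sets in Eq. (10) contain both $U$ and $Q$. Minimal unification thus predicts a vector-like quark of charge $-4/3$, which lies at 10 TeV in our solutions.

The singlet scalar of Ref. [3] may be kept, since it does not affect the one-loop gauge running. In sets A and B the messengers have $\sum N_CQ_{\rm em}^2=14$, compared with $20/3$ in the diphoton estimate of Ref. [3]. Rescaling that estimate to masses of at least 10 TeV gives a rate below 0.1 fb for unit coupling.

## VII. Conclusions

We have shown that the nine messengers needed for three families of charged fermion masses are enough to unify the LRSM with parity restored at 10 TeV. The isosinglet seesaw cannot achieve this at a scale compatible with unsuppressed proton decay, with or without a bi-triplet, unless threshold corrections are very large. Exactly four minimal sets succeed at one loop, and we have given two-loop solutions for two of them.

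Compared with Ref. [3], the bi-triplet is removed and all three families are massive. Compared with Refs. [5, 6], the same $SO(10)$ fermion representations allow $v_R$ to be lower by more than five orders of magnitude. This requires tuned multiplet splittings and softly broken parity. Neutrino masses and dark matter, which may involve gauge singlets that leave the one-loop running unchanged, are not addressed here.
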